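\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Algebraic entropy of the extended Hietarinta-Viallet equation from the denominators of its iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanki, Mase and Tokihiro determined the degrees and the algebraic entropy of the mapping $x_{n+1}=-x_{n-1}+x_n+1/x_n^k$ for all $k\ge 2$. We give a short, self-contained proof of their result. A single three-step estimate describes the singularities for both parities of $k$. It yields, for each parity, one identity between the reduced numerators and denominators of consecutive iterates, and taking degrees in this identity gives a second-order recurrence. The proof needs no blow-ups, no auxiliary sequences of factors and no genericity assumptions.

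\texttt{MSC: 37K10, 39A20}

\texttt{Keywords: algebraic entropy, degree growth, Hietarinta-Viallet equation, unconfined singularity}
\end{abstract}

\section{Introduction}
Two tests are widely used to detect the integrability of a discrete equation. The singularity confinement test \cite{SC} asks whether a singularity met during the evolution disappears after finitely many steps. The entropy test \cite{BV} asks whether the degrees $d_n$ of the iterates grow subexponentially, that is, whether the \emph{algebraic entropy}
\[
\lim_{n\to\infty}\frac{\ln d_n}{n}
\]
vanishes. Hietarinta and Viallet \cite{HV} found an equation that passes the first test and fails the second. It is the member $k=2$ of the family
\begin{equation}\label{HV}
x_{n+1}=-x_{n-1}+x_n+\frac{1}{x_n^k}\qquad (k=2,3,4,\dots),
\end{equation}
whose entropy we denote by $\lambda_k$.

The value of $\lambda_2$ was obtained in \cite{BV}, and geometrically in \cite{Takenawa}. The value for even $k$ was predicted in \cite{redemption}. Kanki, Mase and Tokihiro \cite{KMT} settled all cases by proving that
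\[
\lambda_k=
\begin{cases}
\ln\dfrac{k+1+\sqrt{(k-1)(k+3)}}{2} & (k\ge2\text{ even}),\\[3mm]
\ln\dfrac{k+\sqrt{k(k+4)}}{2} & (k\ge 3\text{ odd}).
\end{cases}
\]
They iterate in unreduced homogeneous coordinates, find the exact power of an initial variable that divides each iterate, factor the iterates into auxiliary polynomials, and prove coprimeness properties of these polynomials. The main inductions are done separately for the two parities.

A quicker approach to such problems is due to Halburd \cite{Halburd}, who obtains exact degrees by comparing the numbers of preimages of the values that occur in the singularity patterns. One must know all the patterns, including the cyclic ones, and one then solves for the numbers of singularities that start at each step. The express method \cite{express} discards the cyclic patterns, and finds $\lambda_2$ at once from the pattern $\{0,\infty^2,\infty^2,0\}$. For confining mappings it is justified by the theory of spaces of initial conditions \cite{criterion}. For non-confining mappings, such as \eqref{HV} with odd $k$, it relies on an exponential ansatz in a relation of unbounded order \cite{unconfined}. The value for odd $k$ has also been recovered as a limit of late confinements \cite{late}. General rigorous frameworks for computing degrees are developed in \cite{ASW,Mase,Takenawa26}.

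The purpose of this paper is to give a short and complete proof of the formulae for $\lambda_k$ (corollaries \ref{coreven} and \ref{corodd}) and of the exact degree recurrences (theorems \ref{thmeven} and \ref{thmodd}). The idea of comparing zeros with poles is Halburd's, its formulation by orders along prime divisors is found in \cite{Takenawa26}, and the singularity patterns of \eqref{HV} are known. The simplification has two sources. First, the whole singularity analysis reduces to the map $t\mapsto 1-(-1)^kt$ on one coefficient. The orbit of $t=1$ reaches $0$ immediately if $k$ is even, and is $1,2,3,\dots$ if $k$ is odd. Second, the singularities starting at each step need not be counted. If $x_n=N_n/D_n$ in lowest terms, we obtain directly, up to constant factors,
\[
D_{n+1}D_{n-1}=D_nN_n^k\quad (k\text{ even}),\qquad D_{n+1}=(N_nN_{n-1})^k\quad (k\text{ odd}).
\]

The proof is contained in section \ref{secentropy}, and uses nothing beyond unique factorization of polynomials. In section \ref{secirr}, which is not needed for the entropy, we also recover the factorizations and the irreducibility theorem of \cite{KMT}. The latter is stated there for even $k$; the argument below covers odd $k$ as well.

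\section{Algebraic entropy of the mapping \eqref{HV}}\label{secentropy}
Take independent variables $x_{-1}=b$ and $x_0=a$ as initial values. Write $x_n=N_n/D_n$ with coprime $N_n,D_n\in\C[a,b]$, and put
\[
d_n:=\deg x_n=\max(\deg N_n,\deg D_n),
\]
where polynomials are measured by their total degree. These are the degrees computed in \cite{KMT}. The iterated mapping $[a:b:1]\mapsto[x_n:x_{n-1}:1]$ of $\mathbb{P}^2$ has degree between $d_n$ and $d_n+d_{n-1}$, so it defines the same entropy. We write $f\doteq g$ when $f/g$ is a non-zero constant.

We need two lemmas, both valid for either parity of $k$.

\begin{Lemma}\label{leminf}
Every $x_n$ is well defined and non-zero. Moreover $\deg N_n=d_n$ and $\deg D_n=d_n-1$.
\end{Lemma}
\begin{proof}
For polynomials $f,g$ put $\delta(f/g)=\deg f-\deg g$, with $\delta(0)=-\infty$. Define $L_{-1}=b$, $L_0=a$ and $L_{n+1}=L_n-L_{n-1}$. This sequence runs periodically through the non-zero linear forms $b,\,a,\,a-b,\,-b,\,-a,\,b-a$. Suppose that $\delta(x_j-L_j)\le0$ for $j=n-1,n$, as is the case for $n=0$. Then $\delta(x_n)=1$, so $x_n\ne0$ and $\delta(x_n^{-k})<0$. Equation \eqref{HV} now gives $\delta(x_{n+1}-L_{n+1})\le 0$. By induction, $\delta(x_n)=1$ for all $n$.
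\end{proof}

Next fix an irreducible polynomial $\pi\in\C[a,b]$. Let $v(f)$ be the exponent of $\pi$ in a rational function $f$, with $v(0)=+\infty$. The symbol $O(f)$ stands for any rational function $g$ with $v(g)\ge v(f)$. In particular, $x_n=O(1)$ means that $\pi$ does not divide $D_n$.

\begin{Lemma}\label{lemstep}
Let $n\ge0$. Suppose that $v(x_n)=m>0$, and that $x_{n+1}=t\,x_n^{-k}+O(1)$ with a constant $t\neq0$. Then
\[
v(x_{n+1})=v(x_{n+2})=-km,\qquad v(x_{n+3})=m,
\]
and
\[
x_{n+4}=t'\,x_{n+3}^{-k}+O(1),\qquad\text{where } t'=1-(-1)^kt .
\]
\end{Lemma}
\begin{proof}
Put $\eps=x_n$. Since $t\ne0$, we have $v(x_{n+1})=-km$. Hence
\[
x_{n+2}=x_{n+1}-\eps+x_{n+1}^{-k}=t\eps^{-k}+O(1),
\]
and $v(x_{n+2})=-km$ too. When we add the equations defining $x_{n+2}$ and $x_{n+3}$, the terms with poles cancel:\footnote{The resulting four-term form of \eqref{HV} also arises as a reduction of the lattice equation of \cite{KMT2}.}
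\begin{equation}\label{four}
x_{n+3}=-\eps+x_{n+1}^{-k}+x_{n+2}^{-k}=-\eps+O(\eps^{k^2}).
\end{equation}
As $k^2\ge k+1$, this gives $x_{n+3}=-\eps\,(1+O(\eps^k))$. Therefore $v(x_{n+3})=m$ and $\eps^{-k}=(-1)^kx_{n+3}^{-k}+O(1)$. Finally,
\[
x_{n+4}=x_{n+3}^{-k}+x_{n+3}-x_{n+2}=x_{n+3}^{-k}-t\eps^{-k}+O(1)=t'x_{n+3}^{-k}+O(1).\qedhere
\]
\end{proof}

\begin{Definition}
An index $n\ge0$ is called regular (for $\pi$) if $x_{n-1}=O(1)$ and $x_n=O(1)$.
\end{Definition}
The index $0$ is regular for every $\pi$. At a regular index $n$, equation \eqref{HV} reads $x_{n+1}=x_n^{-k}+O(1)$. So there are exactly two possibilities:
\begin{itemize}
\item[(A)] $v(x_n)=0$, and then $n+1$ is regular;
\item[(B)] $v(x_n)>0$, and then lemma \ref{lemstep} applies with $t=1$.
\end{itemize}

\subsection{The case of even $k\ge2$}\label{seceven}
\begin{Proposition}\label{propeven}
For even $k$ and $n\ge0$, we have $D_{n+1}D_{n-1}\doteq D_nN_n^k$.
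\end{Proposition}
\begin{proof}
Fix $\pi$. In case (B), lemma \ref{lemstep} gives $t'=0$, so $n+4$ is regular. Hence the sequence $v(x_0),v(x_1),\dots$ is a concatenation of blocks
\begin{equation}\label{blocks}
(0)\qquad\text{and}\qquad(m,-km,-km,m),
\end{equation}
each starting at a regular index, where $m>0$ may depend on the block. In such a sequence, two negative entries are never exactly two places apart. Since $\pi$ is arbitrary and $D_{-1}\doteq 1$, the polynomials $D_{n+1}$ and $D_{n-1}$ are coprime for all $n\ge0$. Now write \eqref{HV} as
\[
\frac{N_{n+1}}{D_{n+1}}+\frac{N_{n-1}}{D_{n-1}}=\frac{N_n}{D_n}+\frac{D_n^k}{N_n^k}.
\]
Each side is a sum of two reduced fractions with coprime denominators. The reduced denominator of such a sum is the product of the two denominators.
\end{proof}

\begin{Theorem}\label{thmeven}
For even $k\ge2$, we have $d_{-1}=d_0=1$ and
\begin{equation}\label{receven}
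d_{n+1}=(k+1)d_n-d_{n-1}+1\qquad(n\ge0).
\end{equation}
\end{Theorem}
\begin{proof}
Take degrees in proposition \ref{propeven}. By lemma \ref{leminf}, the result is $(d_{n+1}-1)+(d_{n-1}-1)=(d_n-1)+kd_n$.
\end{proof}

\begin{Corollary}\label{coreven}
For even $k\ge2$,
\[
\lambda_k=\ln\frac{k+1+\sqrt{(k-1)(k+3)}}{2}.
\]
\end{Corollary}
\begin{proof}
The number $\rho>1$ under the logarithm satisfies $\rho+\rho^{-1}=k+1$. The sequence $u_n=d_n+1/(k-1)$ satisfies $u_{n+1}=(k+1)u_n-u_{n-1}$ with $u_{-1}=u_0>0$. Hence $u_n=u_0(\rho^{n+1}+\rho^{-n})/(\rho+1)$.
\end{proof}

Subtracting two instances of \eqref{receven} two steps apart gives the recurrence in the form stated in \cite{KMT}, namely $d_n=(k+1)d_{n-1}-(k+1)d_{n-3}+d_{n-4}$.

\subsection{The case of odd $k\ge3$}
\begin{Proposition}\label{propodd}
For odd $k\ge3$ and $n\ge1$, we have $D_{n+1}\doteq(N_nN_{n-1})^k$.
\end{Proposition}
\begin{proof}
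We compare the exponents of an arbitrary $\pi$. Both are zero if $v(x_j)=0$ for all $j\ge0$. Otherwise let $j\ge0$ be the first index with $m:=v(x_j)\neq0$. It is regular by (A), so $m>0$ and we are in case (B). Since now $t'=t+1$, lemma \ref{lemstep} applies successively at $j,\,j+3,\,j+6,\dots$ with $t=1,2,3,\dots$. Thus the sequence $v(x_0),v(x_1),\dots$ is
\begin{equation}\label{tail}
\underbrace{0,\dots,0}_{j},\ m,-km,-km,\ m,-km,-km,\ \dots
\end{equation}
For $n\ge1$, either exactly one of $v(x_n),v(x_{n-1})$ is positive, in which case it equals $m$ and $v(x_{n+1})=-km$; or neither is positive, in which case $v(x_{n+1})\ge0$. The exponents agree in both cases.
\end{proof}

\begin{Theorem}\label{thmodd}
For odd $k\ge3$, we have $d_0=1$, $d_1=k+1$ and
\begin{equation}\label{recodd}
d_{n+1}=k(d_n+d_{n-1})+1\qquad(n\ge1).
\end{equation}
\end{Theorem}
\begin{proof}
The initial values come from $x_0=a$ and $x_1=(a^{k+1}-a^kb+1)/a^k$. For \eqref{recodd}, take degrees in proposition \ref{propodd} and use lemma \ref{leminf}.
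\end{proof}

\begin{Corollary}\label{corodd}
For odd $k\ge3$,
\[
\lambda_k=\ln\frac{k+\sqrt{k(k+4)}}{2}.
\]
\end{Corollary}
\begin{proof}
Let $\rho>1$ be the number under the logarithm. Both $\rho^n$ and $u_n=d_n+1/(2k-1)$ satisfy $u_{n+1}=k(u_n+u_{n-1})$ for $n\ge1$. Choose $C_1,C_2>0$ such that $C_1\rho^n\le u_n\le C_2\rho^n$ for $n=0,1$. By induction these bounds hold for all $n\ge0$.
\end{proof}

Subtracting two consecutive instances of \eqref{recodd} gives the form stated in \cite{KMT}, namely $d_{n+1}=(k+1)d_n-kd_{n-2}$.

\section{Irreducibility of the factors $P_n$ for all $k\ge2$}\label{secirr}
\begin{Definition}
For $n\ge0$, let $P_n$ be the largest divisor of $N_n$ that is coprime to $D_{n-1}$. For $n<0$, put $P_n=1$.
\end{Definition}
The exponent of $\pi$ in $P_n$ is thus $v(x_n)$ if $n$ is regular for $\pi$, and zero otherwise. The regular indices are the first places of the blocks in \eqref{blocks}, and the indices $0,\dots,j$ in \eqref{tail}. Comparing exponents, we find for $n\ge0$ that
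\begin{equation}\label{factor}
x_n=\frac{P_nP_{n-3}}{(P_{n-1}P_{n-2})^k}\quad(k\text{ even}),\qquad
x_n=\prod_{i\ge0}\frac{P_{n-3i}}{(P_{n-3i-1}P_{n-3i-2})^k}\quad(k\text{ odd}),
\end{equation}
once the constant factors of $P_0,P_1,\dots$ are chosen suitably in turn. These are the factorizations found in \cite{KMT}. They determine $P_n$ recursively, so $P_n$ is the polynomial denoted there by $p'_n$, with $c=1$.

\begin{Theorem}\label{thmirr}
For all $k\ge2$ and $n\ge0$, the polynomial $P_n$ has integer coefficients and is irreducible both in $\C[a,b]$ and in $\Z[a,b]$.
\end{Theorem}
\begin{proof}
By \eqref{blocks} and \eqref{tail}, we have $N_n\doteq P_n$ for $0\le n\le2$, and $N_n$ divides $P_nN_{n-3}$ for $n\ge3$. Theorems \ref{thmeven} and \ref{thmodd} give $1=d_0<d_1<\cdots$, so $P_n$ is not constant.

The rest is a standard argument on birational maps. The map $(a,b)\mapsto(x_1,x_0)$ is birational with Jacobian determinant $1$, and hence so is its iterate $\Phi=(x_n,x_{n-1})$. Let $\pi$ be an irreducible factor of $P_n$. It does not divide $D_nD_{n-1}$, so $\Phi$ is a local biholomorphism at all but finitely many points of the curve $\pi=0$. It follows that $x_n$ vanishes only to first order on this curve, so $\pi$ is a simple factor. It also follows that $x_{n-1}$ is not constant on the curve, so its image under $\Phi$ covers all but finitely many points of the line $\{0\}\times\C$. If $P_n$ had a second irreducible factor, we would get two distinct points with the same image, at both of which $\Phi$ is a local biholomorphism. Every point of some open set would then have two preimages, contradicting birationality. Hence $P_n$ is irreducible in $\C[a,b]$.

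Lastly, the proof of lemma \ref{leminf} is valid over every finite field $\mathbb{F}_p$. By induction, each $x_n\in\Q(a,b)$ therefore has a well-defined non-zero reduction modulo every prime $p$. By \eqref{factor}, $P_n$ is a product of integer powers of $x_0,\dots,x_n$, so it has the same property. Thus $P_n$ is a primitive polynomial in $\Z[a,b]$, and it is irreducible there too.
\end{proof}

\section{Concluding remarks and discussions}
We have derived the degrees and the entropy of \eqref{HV} from one local estimate, in which the parity of $k$ enters only through the sign in $t'=1-(-1)^kt$. The estimate allows zeros of any order and assumes nothing generic about the preceding iterate. This is why the alternatives (A) and (B) account for every singularity. Two neighbouring cases follow in the same way.

The first is $k=1$. In case (B), the first equality of \eqref{four} now gives $x_{n+3}=\eps+O(\eps^2)$. Hence $x_{n+3}^{-1}=\eps^{-1}+O(1)$ and $x_{n+4}=O(1)$. We obtain the blocks \eqref{blocks} again, so proposition \ref{propeven} and theorem \ref{thmeven} remain true. They give $d_n=1+n(n+1)/2$ and $\lambda_1=0$, in agreement with \cite{KMT}.

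The second is the non-autonomous equation in which $1/x_n^k$ is replaced by $c_n/x_n^k$, with $k\ge2$ and non-zero constants $c_n$. Lemma \ref{leminf} is unchanged, case (B) starts from $t=c_n$, and lemma \ref{lemstep} holds with $t'=c_{n+3}-(-1)^kt$. If $c_{n+3}=(-1)^kc_n$ for all $n$, then $t'=0$ in case (B), and subsection \ref{seceven} applies for either parity of $k$. In particular, for odd $k\ge 3$ and $c_n=(-1)^n$ the entropy is given by the formula in corollary \ref{coreven}. This is the value predicted in \cite{redemption} and mentioned as a conjecture in \cite{KMT}.

\begin{thebibliography}{99}

\bibitem{SC}
Grammaticos, B., Ramani, A. and Papageorgiou, V.,
Do integrable mappings have the Painlev\'e property?,
\textit{Phys. Rev. Lett.} \textbf{67}, 1825--1828 (1991).

\bibitem{BV}
Bellon, M. P. and Viallet, C.-M.,
Algebraic entropy,
\textit{Comm. Math. Phys.} \textbf{204}, 425--437 (1999).

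\bibitem{HV}
Hietarinta, J. and Viallet, C.,
Singularity confinement and chaos in discrete systems,
\textit{Phys. Rev. Lett.} \textbf{81}, 325--328 (1998).

\bibitem{Takenawa}
Takenawa, T.,
A geometric approach to singularity confinement and algebraic entropy,
\textit{J. Phys. A: Math. Gen.} \textbf{34}, L95--L102 (2001).

\bibitem{redemption}
Ramani, A., Grammaticos, B., Willox, R., Mase, T. and Kanki, M.,
The redemption of singularity confinement,
\textit{J. Phys. A: Math. Theor.} \textbf{48}, 11FT02 (2015).

\bibitem{KMT}
Kanki, M., Mase, T. and Tokihiro, T.,
Algebraic entropy of an extended Hietarinta-Viallet equation,
arXiv:1502.02415.

\bibitem{Halburd}
Halburd, R. G.,
Elementary exact calculations of degree growth and entropy for discrete equations,
\textit{Proc. R. Soc. A} \textbf{473}, 20160831 (2017).

\bibitem{express}
Ramani, A., Grammaticos, B., Willox, R. and Mase, T.,
Calculating algebraic entropies: an express method,
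arXiv:1611.05111.

\bibitem{criterion}
Mase, T., Willox, R., Ramani, A. and Grammaticos, B.,
Singularity confinement as an integrability criterion,
arXiv:1810.02693.

\bibitem{unconfined}
Ramani, A., Grammaticos, B., Willox, R., Mase, T. and Satsuma, J.,
Calculating the algebraic entropy of mappings with unconfined singularities,
arXiv:1711.09237.

\bibitem{late}
Grammaticos, B., Ramani, A., Willox, R., Mase, T. and Satsuma, J.,
Singularity confinement and full-deautonomisation: a discrete integrability criterion,
\textit{Physica D} \textbf{313}, 11 (2015).

\bibitem{ASW}
Alonso, J., Suris, Yu. B. and Wei, K.,
Dynamical degrees of birational maps from indices of polynomials with respect to blow-ups I. General theory and 2D examples,
arXiv:2303.15864.

\bibitem{Mase}
Mase, T.,
Exact calculation of degrees for lattice equations: a singularity approach,
arXiv:2402.16206.

\bibitem{Takenawa26}
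Takenawa, T.,
Degree growth, orbit graphs, and functoriality for birational dynamical systems,
arXiv:2606.29274.

\bibitem{KMT2}
Kanki, M., Mase, T. and Tokihiro, T.,
Singularity confinement and chaos in two-dimensional discrete systems,
arXiv:1512.09168.

\end{thebibliography}
\end{document}
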